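\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dom}{dom}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\levi}{i\partial\bar{\partial}}

\begin{document}

\title[Subellipticity on Gromov hyperbolic convex domains]{A short proof of
subellipticity on Gromov hyperbolic convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer proved that the $\bar{\partial}$-Neumann problem is subelliptic on every
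bounded convex domain whose complete K\"ahler-Einstein metric is Gromov
hyperbolic. In this paper we give a short proof of his theorem. One slim
triangle and the Schwarz lemma show that the domain is $m$-convex. An explicit
envelope, taken over affine maps, is then a bounded plurisubharmonic function
satisfying the criterion of Catlin and Straube. The argument needs no rescaling
limits, visual metrics, covering lemmas, or Bergman kernel estimates. It also
applies to finite intersections and gives every order below $1/m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \Cb^d$ be a bounded pseudoconvex domain and let
$\norm{\cdot}_s$ be the norm of the $L^2$-Sobolev space $W^s(\Omega)$, applied
to forms coefficientwise. One says that $\Omega$ \emph{satisfies a subelliptic
estimate of order $\epsilon>0$} if, for some $C>0$,
\begin{align*}
\norm{u}_{\epsilon} \leq C \left( \|\bar{\partial} u\|_0
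 + \|\bar{\partial}^* u\|_0 \right)
\end{align*}
whenever $1 \leq q \leq d$ and $u$ is a square integrable $(0,q)$-form in
$\dom(\bar{\partial}) \cap \dom(\bar{\partial}^*)$.

For domains with smooth boundary, Catlin~\cite{C1983,C1987} showed that such an
estimate is equivalent to finite type. For convex domains with arbitrary
boundary, Zimmer found a sufficient condition in terms of the distance
$d_\Omega$ of the complete K\"ahler-Einstein metric of Cheng-Yau~\cite{CY1980}
and Mok-Yau~\cite{MY1983}. The purpose of this paper is to give a short proof of
his result.

\begin{theorem}[{Zimmer~\cite[Theorem 1.1]{Z2022}}]\label{thm:main}
Every bounded convex domain $\Omega \subset \Cb^d$ for which
$(\Omega,d_\Omega)$ is Gromov hyperbolic satisfies a subelliptic estimate.
\end{theorem}

We prove the theorem in the most general form that appears in~\cite{Z2022}. A
convex domain containing no complex affine line is called \emph{$\Cb$-properly
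convex}. Such a domain is biholomorphic to a bounded one, so $d_\Omega$ is still
defined.

\begin{theorem}[{Zimmer~\cite[Theorem 15.1]{Z2022}}]\label{thm:intersection}
(see Section~\ref{sec:proofs}) Suppose a non-empty bounded domain
$\Omega \subset \Cb^d$ is the intersection of finitely many $\Cb$-properly
convex domains $\Omega_j$, each with $(\Omega_j,d_{\Omega_j})$ Gromov
hyperbolic. Then a subelliptic estimate holds on $\Omega$.
\end{theorem}

Like the earlier proofs, ours passes through a condition due to
Mercer~\cite{M1993}. For $z \in \Omega$ let $\delta_\Omega(z)$ be the Euclidean
distance from $z$ to $\partial\Omega$. For a unit vector $v$ let
$\delta_\Omega(z;v)$ be the radius of the largest disk centered at $z$ in
$\Omega \cap (z+\Cb\cdot v)$.

\begin{definition}
A bounded convex domain $\Omega$ is \emph{$m$-convex} if there is a constant $C$
with $\delta_\Omega(z;v) \leq C\delta_\Omega(z)^{1/m}$ for every $z \in \Omega$
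and every unit vector $v$.
\end{definition}

We show that the domains in Theorem~\ref{thm:intersection} are $m$-convex for
some $m$, and then give an elementary proof of the following.

\begin{theorem}[{Sarkar~\cite{S2026}}]\label{thm:order}
(see Section~\ref{sec:proofs}) Suppose $m \geq 2$ and $\Omega \subset \Cb^d$ is
a bounded $m$-convex domain. Then $\Omega$ satisfies a subelliptic estimate of
every order $\epsilon \in (0,1/m)$.
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item Theorem~\ref{thm:order} contains~\cite[Theorem 16.1]{Z2022}, which gives
the orders below $1/(\alpha m)$ for a constant $\alpha \geq 1$ depending on
$\Omega$.
\item As in~\cite{Z2022}, we quote Frankel's comparison of the
K\"ahler-Einstein and Kobayashi metrics, and Straube's criterion for
subellipticity. Apart from these we use only textbook facts. In particular,
Zimmer's characterization of Gromov hyperbolicity by affine orbits is neither
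used nor reproved.
\end{enumerate}
\end{remark}

\subsection{Outline of Paper}
Section~\ref{sec:background} collects the background and
Section~\ref{sec:prior} compares our argument with earlier ones. The proof
itself occupies Sections~\ref{sec:m_convex} and~\ref{sec:psh}, which are
independent of each other and are combined in Section~\ref{sec:proofs}.

\section{Background material}\label{sec:background}

\subsection{Notation}

\begin{enumerate}
\item We write $\norm{\cdot}$ for the Euclidean norm, $\Bb_d(p;r)$ for the open
Euclidean ball, $\Db$ for the unit disk, and
$\Hb = \{\zeta \in \Cb : \Real \zeta > 0\}$.
\item The linear part of a complex affine map $L$ is denoted by $L'$.
\item A \emph{supporting function} of a convex domain $\Omega$ at
$\xi \in \partial\Omega$ is a real affine function $h$ with $h(\xi)=0$ and $h>0$
on $\Omega$. One exists at every boundary point.
\end{enumerate}

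\subsection{Gromov hyperbolicity}

A curve $\sigma$ in a metric space $(X,\operatorname{dist})$ is an
\emph{$(\alpha,\beta)$-quasi-geodesic} if
\begin{align*}
\alpha^{-1}\abs{s-t}-\beta \leq \operatorname{dist}(\sigma(s),\sigma(t))
 \leq \alpha\abs{s-t}+\beta
\end{align*}
for all $s,t$. A triangle is \emph{$M$-slim} if every point on a side is within
distance $M$ of a point on one of the other two sides. A geodesic space is
\emph{Gromov hyperbolic} if its geodesic triangles are uniformly slim. We use
this hypothesis once, in the following standard form.

\begin{theorem}[{\cite[Chapter III.H, Corollary 1.8]{BH1999}}]\label{thm:slim}
Suppose $X$ is a Gromov hyperbolic geodesic space, $\alpha \geq 1$, and
$\beta \geq 0$. Then there is some $M>0$ such that every triangle in $X$ whose
sides are $(\alpha,\beta)$-quasi-geodesics is $M$-slim.
\end{theorem}

\subsection{The Kobayashi metric}

Let $k_\Omega$ be the Kobayashi metric and $K_\Omega$ its integrated distance.
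Holomorphic maps increase neither of them (the Schwarz lemma), and
\begin{align*}
K_{\Db}(0,\theta) = \tanh^{-1}\theta, \qquad
k_{\Hb}(\zeta;w) = \frac{\abs{w}}{2\Real\zeta}, \qquad
k_\Omega(z;v) \leq \frac{\norm{v}}{\delta_\Omega(z)}.
\end{align*}
When $\Omega$ is $\Cb$-properly convex, $(\Omega,K_\Omega)$ is a proper geodesic
space by Barth's theorem~\cite{B1980}, and $K_\Omega$ is bi-Lipschitz to
$d_\Omega$ by Frankel's theorem~\cite{F1991}. So if $(\Omega,d_\Omega)$ is
Gromov hyperbolic, then so is $(\Omega,K_\Omega)$,
see~\cite[Chapter III.H, Theorem 1.9]{BH1999}.

Our only lower bound for $K_\Omega$ is the following well-known Harnack
inequality.

\begin{lemma}\label{lem:harnack}
Suppose $\Omega$ is $\Cb$-properly convex. If $h$ is a real affine function
which is positive on $\Omega$, or if $h=\delta_\Omega$, then
\begin{align*}
h(w) \leq e^{2K_\Omega(z,w)}h(z) \quad \text{for all } z,w \in \Omega.
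\end{align*}
\end{lemma}

\begin{proof}
In the first case $h=\Real \ell$ for a complex affine map
$\ell:\Omega \rightarrow \Hb$. Hence
$\abs{d(\log h)_x(v)} \leq 2k_{\Hb}(\ell(x);\ell'v) \leq 2k_\Omega(x;v)$, and we
integrate along curves from $z$ to $w$. For the second case, apply the first to
the supporting function with unit gradient at a boundary point nearest to $z$.
This function is at least $\delta_\Omega$ on $\Omega$, with equality at $z$.
\end{proof}

\subsection{The criterion of Catlin and Straube}

The next result extends~\cite[Theorem 2.2]{C1987} to non-smooth domains.

\begin{theorem}[{Straube~\cite[Theorem 1]{S1997}}]\label{thm:straube}
Let $\Omega \subset \Cb^d$ be a bounded pseudoconvex domain with Lipschitz
boundary and let $0<\epsilon<1/2$. If some bounded plurisubharmonic function $G$
on $\Omega$ and some $c>0$ satisfy
\begin{align}\label{eq:hessian}
\levi G \geq c\,\delta_\Omega^{-2\epsilon}\,\levi\norm{z}^2
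\quad \text{on } \Omega
\end{align}
as currents, then $\Omega$ satisfies a subelliptic estimate of order $\epsilon$.
\end{theorem}

\begin{remark}
Straube states the conclusion locally: each boundary point has a neighborhood
$V$ such that the estimate holds with the norm of $W^\epsilon(V\cap\Omega)$ on
the left. To globalize it, cover $\partial\Omega$ by finitely many such
neighborhoods $V_j$. Write $1=\chi_0+\sum_{j \geq 1}\chi_j$ on
$\overline{\Omega}$ with $\chi_0 \in C^\infty_c(\Omega)$ and
$\chi_j \in C^\infty_c(V_j)$. The local estimates control
$\norm{\chi_j u}_\epsilon$ for $j \geq 1$. Interior ellipticity and
H\"ormander's $L^2$ estimate control $\norm{\chi_0u}_1$,
see~\cite[Chapters 4 and 5]{CS2001}.
\end{remark}

\section{Prior work and outline of the proof}\label{sec:prior}

There are two things to prove: Gromov hyperbolicity implies $m$-convexity, and
there is a function $G$ as in Theorem~\ref{thm:straube}.

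Zimmer obtains $m$-convexity by a compactness argument in the space of convex
domains~\cite[Sections 3--7]{Z2022}. It rests on his earlier theorem that no
affine limit of $\Omega$ has an analytic disk in its boundary~\cite{Z2016}. To
build $G$ he identifies the Gromov boundary with the Euclidean one, compares
visual balls with affinely normalized balls, proves a doubling property, and
patches local weights in the manner of McNeal~\cite{M1994},
see~\cite[Sections 11--14]{Z2022}.

Both steps have since been revisited. Wang-Zimmer~\cite[Theorem 1.5]{WZ2024}
characterized Gromov hyperbolicity by a scale invariant strengthening of
$m$-convexity, and they prove necessity by constructing triangles which are not
slim. Sarkar~\cite{S2026} extended this necessary condition to Lipschitz
$\Cb$-convex domains. He also proved Theorem~\ref{thm:order} for $\Cb$-convex
domains, with a logarithmic endpoint estimate, by taking for $G$ a bounded
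transform of the logarithm of the Bergman kernel. These two papers give the
shortest previous route to Theorem~\ref{thm:main} that we know. Sarkar's weight
is explicit, but the bound on its Hessian depends on two further theorems: the
estimates of Nikolov-Pflug-Zwonek~\cite{NPZ2011} for the Bergman metric, and the
self-bounded gradient of its potential~\cite[Proposition 4.12]{Z2021}.

Our argument runs as follows.
\begin{enumerate}
\item In Section~\ref{sec:m_convex} we dilate $\Omega$ toward an interior point.
A slim triangle shows that a suitable dilation sends a large Kobayashi ball near
the boundary into a ball of fixed radius. This forces a strict infinitesimal
contraction, and iterating it gives $m$-convexity.
\item In Section~\ref{sec:psh} we attach an elementary plurisubharmonic function
to each expanding affine map $\Omega \rightarrow \Hb^d$, and let $G$ be their
supremum. These functions have a large Hessian wherever they are close to zero,
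which is exactly where they contribute to the supremum. So no cutoff, covering,
or sum over scales is needed.
\end{enumerate}

Several ingredients are borrowed. Euclidean segments were used as
quasi-geodesics in~\cite{Z2016,WZ2024}. The passage from a small image to a
strict contraction is the principle behind the Earle-Hamilton
theorem~\cite{EH1970}. Mapping a convex domain into a product of half-planes
goes back at least to~\cite{B1980,F1991}, and supporting functionals also give
the local weights in~\cite[Section 13]{Z2022}. We choose our functionals by
Auerbach's maximal determinant argument, and the function $\phi$ in
Section~\ref{sec:psh} is a classical barrier for a sector.

\section{Local $m$-convexity}\label{sec:m_convex}

In this section we give a direct proof of the following result, which
is~\cite[Corollary 7.2]{Z2022}.

\begin{theorem}\label{thm:m_convex}
Suppose $\Omega \subset \Cb^d$ is $\Cb$-properly convex, $(\Omega,K_\Omega)$ is
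Gromov hyperbolic, and $R>0$. Then there are $m \geq 2$ and $C>0$ such that
$\delta_\Omega(z;v) \leq C\delta_\Omega(z)^{1/m}$ for every $z \in \Omega$ with
$\norm{z} \leq R$ and every unit vector $v$.
\end{theorem}

After a translation and a dilation, and with a new $R$, we may assume that
$\Bb_d(0;1) \subset \Omega$. Write $\delta=\delta_\Omega$ and $K=K_\Omega$, and
set
\begin{align*}
D := \sup\{\delta(z;v) : z \in \Omega,\ \norm{z} \leq R,\ \norm{v}=1\}, \qquad
A := R+D+1 \geq 2.
\end{align*}
The number $D$ is finite. Otherwise a limit of disks would give a complex line
$E \subset \overline{\Omega}$, and then $\frac12 E \subset \Omega$.

For $z \in \Omega$ and $t \geq 0$ define
\begin{align*}
z_t := (1-e^{-t})z.
\end{align*}
By convexity $\Bb_d(z_t;e^{-t}) \subset \Omega$. Also
$\delta(z_t) \leq \delta(z)+e^{-t}\norm{z}$. Hence
\begin{align}\label{eq:depth}
e^{-t} \leq \delta(z_t) \leq Ae^{-t} \quad \text{whenever }
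\norm{z} \leq A-1 \text{ and } \delta(z) \leq e^{-t}.
\end{align}
The point of the next lemma is that $C_0$ does not depend on $\rho$.

\begin{lemma}\label{lem:contract}
There is some $C_0>0$ such that every $\rho>0$ admits an $N>0$ with the
following property: if $t \geq 0$, and $x,y \in \Omega$ have norm at most $A-1$
and satisfy
\begin{align*}
K(x,y) \leq \rho \quad \text{and} \quad \delta(x),\delta(y) \leq e^{-t-N},
\end{align*}
then $K(x_t,y_t) \leq C_0$.
\end{lemma}

\begin{proof}
Let $M$ be the constant from Theorem~\ref{thm:slim} for
$(\alpha,\beta)=(A,\log A)$. Define
\begin{align*}
C_0 := M+A(2M+\log A), \qquad N := 2(\rho+M+1)+\log A, \qquad T := t+N.
\end{align*}
Let $z,w \in \{x,y\}$ and $r,s \in [0,T]$. By~\eqref{eq:depth}, the curve
$s \mapsto z_s$ has Kobayashi speed at most
$e^{-s}\norm{z}/\delta(z_s) \leq A$. This and Lemma~\ref{lem:harnack}, again
with~\eqref{eq:depth}, give
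\begin{align}\label{eq:quasi}
K(z_r,z_s) \leq A\abs{r-s} \quad \text{and} \quad
K(z_r,w_s) \geq \tfrac12\left(\abs{r-s}-\log A\right).
\end{align}
So $s \mapsto x_s$ and $s \mapsto y_s$ are $(A,\log A)$-quasi-geodesics on
$[0,T]$ which start at $0$. Together with a geodesic $\gamma$ from $x_T$ to
$y_T$, they form an $M$-slim triangle.

The map $z \mapsto z_T$ is a holomorphic self-map of $\Omega$, so $\gamma$ has
length at most $\rho$. On the other hand $K(x_t,x_T) \geq \rho+M+1$
by~\eqref{eq:quasi}. Thus no point of $\gamma$ is within distance $M$ of $x_t$,
and so $K(x_t,y_s) \leq M$ for some $s \in [0,T]$. Then~\eqref{eq:quasi} implies
that $\abs{s-t} \leq 2M+\log A$ and
\begin{equation*}
K(x_t,y_t) \leq M+A\abs{s-t} \leq C_0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m_convex}]
For $s>0$ let
\begin{align*}
f(s) := \sup\{\delta(x;v) : x \in \Omega,\ \norm{x} \leq R,\
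 \delta(x) \leq s,\ \norm{v}=1\} \leq D,
\end{align*}
where $\sup\emptyset=0$. Define $\theta \in (0,1)$ by $1-\theta^3=e^{-2C_0}$,
let $\rho:=\tanh^{-1}\theta$, and let $N$ be given by
Lemma~\ref{lem:contract}.

\medskip
\noindent\textbf{Claim:} If $1-e^{-t} \geq \theta$, then
$f(e^{-t-N-2\rho}) \leq \theta f(Ae^{-t})$.

\medskip
\noindent\emph{Proof of Claim:} Fix $x \in \Omega$ with $\norm{x} \leq R$ and
$\delta(x) \leq e^{-t-N-2\rho}$, and fix a unit vector $v$. After multiplying
$v$ by a unimodular number we may assume that
\begin{align*}
\xi := x_t+\delta(x_t;v)v \in \partial\Omega.
\end{align*}
Let $y:=x+\theta\delta(x;v)v$, so that $\norm{y} \leq A-1$. The disk
$\zeta \mapsto x+\zeta\delta(x;v)v$ maps $\Db$ into $\Omega$, hence
$K(x,y) \leq \rho$. Then $\delta(y) \leq e^{-t-N}$ by Lemma~\ref{lem:harnack},
and so $K(x_t,y_t) \leq C_0$ by Lemma~\ref{lem:contract}.

Let $h$ be a supporting function at $\xi$. Since $h$ is affine, $h(\xi)=0$, and
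$y_t=x_t+(1-e^{-t})\theta\delta(x;v)v$, Lemma~\ref{lem:harnack} gives
\begin{align*}
1-\theta^3 = e^{-2C_0} \leq \frac{h(y_t)}{h(x_t)}
 = 1-(1-e^{-t})\theta\,\frac{\delta(x;v)}{\delta(x_t;v)}
 \leq 1-\theta^2\,\frac{\delta(x;v)}{\delta(x_t;v)}.
\end{align*}
Thus $\delta(x;v) \leq \theta\,\delta(x_t;v)$. Finally $\norm{x_t} \leq R$, and
$\delta(x_t) \leq Ae^{-t}$ by~\eqref{eq:depth}, so
$\delta(x_t;v) \leq f(Ae^{-t})$. \hspace*{\fill}$\blacktriangleleft$

\medskip
Put $\Lambda:=Ae^{N+2\rho}$ and $s_0:=(1-\theta)e^{-N-2\rho}$. The Claim says
that $f(s) \leq \theta f(\Lambda s)$ for $0<s \leq s_0$. Choose $m \geq 2$ with
$\theta \leq \Lambda^{-1/m}$. Given $s>0$, let $n \geq 0$ be the least integer
with $\Lambda^n s>s_0$. Then
\begin{equation*}
f(s) \leq \theta^n f(\Lambda^n s) \leq D\Lambda^{-n/m} \leq D(s/s_0)^{1/m}.
\end{equation*}
Taking $s=\delta(z)$ proves the theorem.
\end{proof}

\section{Plurisubharmonic functions on $m$-convex domains}\label{sec:psh}

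In this section we write down the function required by
Theorem~\ref{thm:straube}. Fix a bounded convex domain $\Omega \subset \Cb^d$
and some $\eta \in (0,1/2)$. On $\Hb$ define
\begin{align*}
\phi(\zeta) := \abs{\zeta}^\eta\cos\left(\tfrac12\arg\zeta\right),
\qquad \abs{\arg \zeta}<\pi/2.
\end{align*}
In polar coordinates one finds
$\Delta\phi=(\eta^2-\frac14)\abs{\zeta}^{-2}\phi$. So, with
$c_0:=\frac18(\frac14-\eta^2)>0$,
\begin{align}\label{eq:phi}
\tfrac12\abs{\zeta}^\eta \leq \phi(\zeta) \leq \abs{\zeta}^\eta
\quad \text{and} \quad
-\frac{\partial^2\phi}{\partial\zeta\partial\bar{\zeta}}
 \geq c_0\abs{\zeta}^{\eta-2}.
\end{align}
Let $\Fc$ be the set of complex affine maps
$L=(L_1,\dots,L_d):\Cb^d \rightarrow \Cb^d$ such that
\begin{align*}
L(\Omega) \subset \Hb^d \quad \text{and} \quad
\norm{L'v} \geq \norm{v} \text{ for all } v \in \Cb^d.
\end{align*}
Then define, on $\Omega$,
\begin{align*}
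G_L := -\sum_{j=1}^d \phi\circ L_j \quad \text{and} \quad
G := \sup_{L \in \Fc} G_L.
\end{align*}

\begin{theorem}\label{thm:psh}
If $\Omega$ is $m$-convex, then $G$ is bounded, continuous, and
plurisubharmonic, and it satisfies~\eqref{eq:hessian} with
$\epsilon=(1-\eta/2)/m$.
\end{theorem}

We need one lemma, which produces maps in $\Fc$ that are small at a given point.

\begin{lemma}\label{lem:maps}
Suppose $p \in \Omega$ and $\delta_\Omega(p;v) \leq r$ for every unit vector
$v$. Then there is some $L \in \Fc$ with $L_1(p)=\dots=L_d(p)=\sqrt{d}\,r$.
\end{lemma}

\begin{proof}
Let $S$ be the set of complex linear functionals $a$ on $\Cb^d$ such that
$1+\Real a(z-p) \geq 0$ for all $z \in \Omega$. Since $p$ is an interior point,
$S$ is compact.

Given a unit vector $v$, pick $\xi=p+\zeta v \in \partial\Omega$ with
$\abs{\zeta} \leq r$. A supporting function at $\xi$, normalized to equal $1$ at
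$p$, has the form $1+\Real a(z-p)$ with $a \in S$. It vanishes at $\xi$, so
\begin{align}\label{eq:large}
r\abs{a(v)} \geq 1.
\end{align}
In particular, $S$ spans the dual of $\Cb^d$. Choose $a_1,\dots,a_d \in S$
maximizing $\abs{\det(a_1,\dots,a_d)}$. These form a basis, and by Cramer's rule
every $a \in S$ equals $\sum_j \lambda_ja_j$ with all $\abs{\lambda_j} \leq 1$.
Define
\begin{align*}
L_j(z) := \sqrt{d}\,r\left(1+a_j(z-p)\right).
\end{align*}
Each $L_j$ is an open map with non-negative real part on $\Omega$, so
$L(\Omega) \subset \Hb^d$. If $v$ is a unit vector and $a \in S$
satisfies~\eqref{eq:large}, then by the Cauchy-Schwarz inequality
\begin{equation*}
\norm{L'v} \geq r\sum_{j=1}^d\abs{a_j(v)} \geq r\abs{a(v)} \geq 1. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psh}]
Let $C$ be the constant in the definition of $m$-convexity. Fix $p \in \Omega$
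and define
\begin{align*}
B := \Bb_d\left(p;\tfrac12\delta_\Omega(p)\right), \qquad
r := C\left(2\delta_\Omega(p)\right)^{1/m}, \qquad
b := d\,(\sqrt{d}\,r)^\eta.
\end{align*}
Then $\delta_\Omega(z;v) \leq r$ for all $z \in B$ and all unit vectors $v$. So
by Lemma~\ref{lem:maps} and~\eqref{eq:phi}, for each $z \in B$ there is some
$L \in \Fc$ with $G_L(z) \geq -b$. Hence $-b \leq G \leq 0$ on $B$. Since $b$ is
bounded independently of $p$, the function $G$ is bounded. Moreover
\begin{align*}
G = \sup_{L \in \Fc_B} G_L \text{ on } B, \quad \text{where} \quad
\Fc_B := \{L \in \Fc : G_L \geq -b \text{ somewhere in } B\}.
\end{align*}

\medskip
\noindent\textbf{Claim:} If $L \in \Fc_B$, then $\abs{L_j} \leq C_1r$ on all of
$B$ for every $j$, where $C_1:=3\sqrt{d}\,(2d)^{1/\eta}$.

\medskip
\noindent\emph{Proof of Claim:} At a point of $B$ where $G_L \geq -b$, we have
$\abs{L_j} \leq (2b)^{1/\eta}=C_1r/3$ by~\eqref{eq:phi}. The affine function
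$L_j$ has no zero in $\Bb_d(p;\delta_\Omega(p))$, so
$\|L_j'\|\,\delta_\Omega(p) \leq \abs{L_j(p)}$. Therefore
$\frac12\abs{L_j(p)} \leq \abs{L_j} \leq \frac32\abs{L_j(p)}$ on $B$, and any
two values of $\abs{L_j}$ on $B$ differ by a factor of at most $3$.
\hspace*{\fill}$\blacktriangleleft$

\medskip
By the Claim, the maps in $\Fc_B$ have uniformly bounded coefficients. Since
$\phi$ is uniformly continuous on bounded sets, the family
$\{G_L : L \in \Fc_B\}$ is equicontinuous on $B$. Thus $G$ is continuous on $B$.

Next, if $L \in \Fc_B$, $z \in B$, and $v \in \Cb^d$, then~\eqref{eq:phi} and
the Claim give
\begin{align*}
\sum_{k,l=1}^d \frac{\partial^2G_L(z)}{\partial z_k\partial\bar{z}_l}
 v_k\bar{v}_l
 \geq c_0\sum_{j=1}^d \abs{L_j(z)}^{\eta-2}|L_j'v|^2
 \geq \kappa\norm{L'v}^2 \geq \kappa\norm{v}^2,
\end{align*}
where $\kappa:=c_0(C_1r)^{\eta-2}$. So on $B$ the continuous function
$G-\kappa\norm{z}^2$ is a supremum of plurisubharmonic functions, and hence is
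plurisubharmonic. That is, $\levi G \geq \kappa\,\levi\norm{z}^2$ on $B$ as
currents.

Finally, $\delta_\Omega(p) \leq 2\delta_\Omega(z)$ for $z \in B$, and
$(2-\eta)/m=2\epsilon$. Therefore
\begin{align*}
\kappa \geq c_0(C_1C)^{\eta-2}\left(4\delta_\Omega(z)\right)^{-2\epsilon}
\quad \text{for all } z \in B.
\end{align*}
This proves~\eqref{eq:hessian} on $B$ with a constant independent of $p$. Since
these balls cover $\Omega$, the inequality holds on $\Omega$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:intersection},
and~\ref{thm:order}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
A bounded convex domain is pseudoconvex and has Lipschitz boundary. So by
Theorems~\ref{thm:psh} and~\ref{thm:straube}, an estimate of order
$(1-\eta/2)/m<1/2$ holds for every $\eta \in (0,1/2)$. These orders tend to
$1/m$ as $\eta \rightarrow 0$, and an estimate of one order implies those of all
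smaller orders.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:intersection}]
Let $\Omega=\bigcap_j\Omega_j$ be as in Theorem~\ref{thm:intersection} and fix
$R>0$ with $\Omega \subset \Bb_d(0;R)$. Each $(\Omega_j,K_{\Omega_j})$ is Gromov
hyperbolic, so Theorem~\ref{thm:m_convex} provides constants $m_j \geq 2$ and
$C_j>0$ for $\Omega_j$ and $R$. Given $z \in \Omega$, choose $j$ with
$\delta_\Omega(z)=\delta_{\Omega_j}(z)$. Then
\begin{align*}
\delta_\Omega(z;v) \leq \delta_{\Omega_j}(z;v)
 \leq C_j\delta_\Omega(z)^{1/m_j}
\end{align*}
for every unit vector $v$. Since $\delta_\Omega$ is bounded, $\Omega$ is
$m$-convex for $m=\max_j m_j$. Theorem~\ref{thm:order} now gives
Theorem~\ref{thm:intersection}, and Theorem~\ref{thm:main} is the case of a
single domain.
\end{proof}

\end{document}
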